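\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title{On the Lebesgue constants of compact manifolds:\\ power moments of the spectral function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_\lambda$ be the Lebesgue constant of the Laplace eigenfunction expansion on a closed
manifold of dimension $n\ge2$. We prove that $L_\lambda\sim C\lambda^{(n-1)/2}$, with an explicit
$C$, for a generic metric on any manifold, for every analytic metric without conjugate points,
and for every compact symmetric space of rank at least two. Riesz means below the critical index
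are treated as well. The results follow from a limit law for the values of the spectral function.
\end{abstract}

\section{Introduction and main results}

Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\ge2$, and let
$\{\varphi_j\}$ be a real orthonormal basis of $L^2(M)$ with
$-\Delta\varphi_j=\lambda_j^2\varphi_j$, $\lambda_j\ge0$. Fix $0\le\delta<(n-1)/2$ and put
$\kappa=(n-1)/2-\delta$. For $\lambda\ge1$ define
\begin{equation}
S_\lambda(x,y)=\sum_{\lambda_j\le\lambda}\Bigl(1-\frac{\lambda_j^2}{\lambda^2}\Bigr)^{\delta}
\varphi_j(x)\varphi_j(y),\qquad
L_\lambda=\max_{x\in M}\int_M|S_\lambda(x,y)|\,dy .
\end{equation}
The Lebesgue constant $L_\lambda$ is the norm, on $C(M)$ or on $L^1(M)$, of the Riesz mean of
order $\delta$. The main case is $\delta=0$, where $S_\lambda$ is the spectral function and
$L_\lambda$ is the norm of the partial sum operator.

We recall what is known for $\delta=0$. On the circle, Fej\'er \cite{F} showed that
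$L_\lambda\sim4\pi^{-2}\log\lambda$. On the unit sphere $S^2$, Gronwall \cite{G} showed that
\begin{equation}
L_\lambda\sim2\sqrt{2/\pi}\;\lambda^{1/2}.
\end{equation}
Formulas of this type are known on compact symmetric spaces of rank one, where $S_\lambda$ is a
Jacobi polynomial; see Kushpel \cite{K}. On the flat torus the order of growth is
$\lambda^{(n-1)/2}$, by work of Il'in, Babenko and others; see the survey \cite{Li}. On an
arbitrary $M$, the method of Sogge \cite{So} gives
\begin{equation}
L_\lambda\ll\lambda^{(n-1)/2}.
\end{equation}
We know of no asymptotic formula for a curved manifold outside the rank one family. Thus one has
the following

\medskip
\noindent{\bf Problem.} Decide whether $\lambda^{-\kappa}L_\lambda$ has a limit, and express the
limit through the geometry of $M$.
\medskip

We shall solve this problem for a generic metric on every $M$. We also solve it for two explicit
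classes, which contain all closed hyperbolic manifolds and all compact Lie groups of rank at
least two. The limit depends on all geodesics joining two points, and not only on the shortest.

The answer requires some notation. Let $V(x,y)=\{v\in T_xM:\exp_xv=y\}$. For $v\ne0$ let
$\Theta(v)=|\det d_v\exp_x|$, and let $\omega(v)$ be the final unit velocity of the geodesic
$\exp_x(sv)$, $0\le s\le1$. By Sard's theorem almost every $y$ is a regular value of $\exp_x$.
For such $y\neq x$ the set $V(x,y)$ is discrete, and we put
\begin{equation}\label{model}
a(v)=\frac{2^{\delta+1}\Gamma(\delta+1)}{(2\pi)^{(n+1)/2}}\,
\frac{\Theta(v)^{-1/2}}{|v|^{(n+1)/2+\delta}},\qquad
X(x,y)=\sum_{v\in V(x,y)}a(v)\cos\theta_v .
\end{equation}
Here the $\theta_v$ are independent random variables, uniform on $[0,2\pi]$. For almost every $y$
the series converges almost surely (Lemma~\ref{area}). Define
\begin{equation}
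C_p(x)=\int_M\E|X(x,y)|^p\,dy,\qquad p_0=\frac{2n}{n+1+2\delta}>1 .
\end{equation}
We call $x$ \emph{nonresonant} if, for almost every $y$, the vectors $\omega(v)\in T_yM$, indexed
by $v\in V(x,y)$, are linearly independent over $\mathbb Q$.

\begin{thm}\label{T1}
Suppose $x_0$ is nonresonant, and let $\lambda\to\infty$, $x\to x_0$. Then
\begin{equation}\label{law}
\int_Mh\bigl(\lambda^{-\kappa}S_\lambda(x,y)\bigr)\,dy\longrightarrow\int_M\E\,h(X(x_0,y))\,dy
\end{equation}
for every bounded continuous $h$. For $0<p<p_0$ we have $0<C_p(x_0)<\infty$ and
\begin{equation}\label{mom}
\int_M|S_\lambda(x,y)|^p\,dy=\bigl(C_p(x_0)+o(1)\bigr)\lambda^{p\kappa}.
\end{equation}
If every point of $M$ is nonresonant, then $C_1$ is continuous and
\begin{equation}\label{leb}
L_\lambda=\Bigl(\max_{x\in M}C_1(x)+o(1)\Bigr)\lambda^{\kappa}.
\end{equation}
\end{thm}

\begin{rem}
There is no averaging over $\lambda$ in \eqref{law}. In terms of the Bessel function $J_0$,
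$$
C_1(x)=\frac2\pi\int_M\int_0^\infty\Bigl(1-\prod_{v\in V(x,y)}J_0(u\,a(v))\Bigr)\frac{du}{u^2}\,dy,
$$
because $|X|=\frac2\pi\int_0^\infty(1-\cos uX)u^{-2}du$.
\end{rem}

The next two theorems verify the hypothesis.

\begin{thm}\label{T2}
Every point is nonresonant, and hence \eqref{leb} holds, in each of the following cases:

{\rm(a)} $M$ is real analytic and has no conjugate points;

{\rm(b)} $M$ is a compact symmetric space of rank at least two.
\end{thm}

\begin{thm}\label{T3}
On any closed connected manifold of dimension $n\ge2$, there is a residual set of smooth metrics,
in the $C^\infty$ topology, for which every point is nonresonant. For these metrics \eqref{leb}
holds.
\end{thm}

In two familiar cases the constant takes the following form.

\begin{cor}\label{C1}
Let $\delta=0$ and $b_n=2(2\pi)^{-(n+1)/2}$. On a closed hyperbolic manifold
$M=\Gamma\backslash\mathbb H^n$ we have
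$$
\lim_{\lambda\to\infty}\frac{L_\lambda}{\lambda^{(n-1)/2}}
=b_n\max_x\int_M\E\Bigl|\sum_{\gamma\in\Gamma}
\frac{\cos\theta_\gamma}{d(\gamma x,y)\,(\sinh d(\gamma x,y))^{(n-1)/2}}\Bigr|\,dy .
$$
On a compact connected Lie group $G$ of dimension $n$ and rank at least two, with a bi-invariant
metric, the limit equals
$$
\frac{b_n\vol G}{|W|\vol(\mathfrak t/\Lambda)}\int_{\mathfrak t/\Lambda}
\prod_{\alpha>0}\Bigl|2\sin\frac{\alpha(H)}2\Bigr|\;
\E\Bigl|\sum_{\gamma\in\Lambda}
\frac{\prod_{\alpha>0}\alpha(H+\gamma)}{|H+\gamma|^{(n+1)/2}}\cos\theta_\gamma\Bigr|\,dH .
$$
Here $\mathfrak t/\Lambda$ is a maximal torus, $W$ is the Weyl group, and $\exp H$ acts on the
root space of $\alpha$ by $e^{i\alpha(H)}$.
\end{cor}

\begin{rem}\label{R2}
Some hypothesis is needed in Theorem~\ref{T1}. We show in Section~\ref{sphere} that
$\lambda^{-\kappa}L_\lambda$ has no limit on $S^n$ when $n\ge4$ and $\delta=1$. We do not decide
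whether the limit can fail to exist for $\delta=0$, and we obtain no rate of convergence.
\end{rem}

The series of geodesic contributions behind \eqref{model} was studied by Lapointe, Polterovich
and Safarov \cite{LPS}, who fix $x,y$ and average over $\lambda$. Our scheme of proof is the one
used by Heath-Brown \cite{HB} for the divisor problem and by Bleher \cite{B} for lattice points
in ovals. One treats a finite oscillating sum by equidistribution and bounds the remainder in
mean square. Here the equidistribution comes from the integration over $y$. The arithmetic
independence of frequencies is therefore replaced by the independence of the directions $\omega(v)$.

%=====================================================================
\section{Preliminary lemmas}

Implied constants may depend on $M$ and $\delta$. We write $P=\sqrt{-\Delta}$. Let
$\mathcal L_x$ be the set of unit vectors $\xi\in T_xM$ such that $\exp_x(t\xi)=x$ for some $t>0$.

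\begin{lem}\label{weyl}
There is a constant $c_n>0$ such that, uniformly for $x\in M$ and $\lambda\ge1$,
$$
\sum_{\lambda_j\le\lambda}\varphi_j(x)^2=c_n\lambda^n+O(\lambda^{n-1}).
$$
If $\mathcal L_{x_0}$ has measure zero, the error is $o(\lambda^{n-1})$ as $\lambda\to\infty$ and
$x\to x_0$.
\end{lem}

\begin{proof}
The first assertion is H\"ormander's \cite{H}. The second is Theorem 1.2 of Sogge and Zelditch
\cite{SZ}; see also Safarov \cite{Sa}.
\end{proof}

\begin{lem}\label{loops}
{\rm(a)} If $x$ is nonresonant, then $\mathcal L_x$ has measure zero.

{\rm(b)} For a residual set of smooth metrics on $M$, the set $\mathcal L_x$ has measure zero for
every $x$.
\end{lem}

\begin{proof}
Let $\xi\in\mathcal L_x$, and let $t>0$ be less than the injectivity radius. The point
$y=\exp_x(t\xi)$ lies on a geodesic loop at $x$. Following the loop from its two ends, we get two
geodesics from $x$ to $y$ whose final velocities add up to $0$. If $\mathcal L_x$ has positive
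measure, so does the set of these $y$. This proves (a). Part (b) is proved in \cite[Section 6]{SZ}.
\end{proof}

Let $T\ge1$, and let $y_0\ne x_0$ be a regular value of $\exp_{x_0}$. Only finitely many
$v\in V(x_0,y_0)$ have $|v|\le2T$. By the implicit function theorem they extend to distinct
smooth branches $v_i(x,y)\in V(x,y)$, $1\le i\le k$, on a neighbourhood $U\times B$ of
$(x_0,y_0)$. If $U$ and $B$ are small, these branches include every $v\in V(x,y)$ with
$|v|\le2T$. Put $\ell_i=|v_i|$. The first variation formula gives
\begin{equation}\label{grad}
\nabla_y\ell_i(x,y)=\omega(v_i(x,y)).
\end{equation}
Let $\nu_i$ be the Morse index of the $i$-th geodesic, which is constant on $U\times B$, and put
$\beta_i=(n-1)\pi/4+\pi\nu_i/2$.

\begin{lem}\label{wave}
The kernel $\cos(tP)(x,y)$ vanishes for $|t|<d(x,y)$. If $U$ and $B$ are small enough, then for
$(x,y)\in U\times B$ and $t$ in a neighbourhood of $[0,2T]$ it differs by a smooth function from
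$$
\sum_{i=1}^k\re\int_0^\infty e^{\mathrm i\tau(\ell_i(x,y)-t)}B_i(x,y,\tau)\,d\tau .
$$
Each $B_i$ is a classical symbol in $\tau$ with leading term
$$
(2\pi)^{-(n+1)/2}e^{-\mathrm i\beta_i}\bigl(\ell_i^{\,n-1}\Theta(v_i)\bigr)^{-1/2}\tau^{(n-1)/2}.
$$
\end{lem}

\begin{proof}
The first assertion is finite speed of propagation. The second is the standard form of the wave
kernel away from conjugate points; see \cite[Section 1]{DG} and \cite{LPS}. Indeed,
$e^{-\mathrm itP}$ is a Fourier integral operator associated with the geodesic flow. Near a
nonconjugate geodesic its Lagrangian is one half of the conormal bundle of $\{t=\ell_i(x,y)\}$.
Transport of the principal symbol along the geodesic gives the Jacobian factor and the Maslov
factor $e^{-\mathrm i\pi\nu_i/2}$. The remaining constant is the Euclidean one. Finally, the
kernel of $\cos(tP)$ is the real part of that of $e^{-\mathrm itP}$.
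\end{proof}

\begin{lem}\label{area}
For $x\in M$ and $T>0$ we have
$$
\int_M\sum_{v\in V(x,y),\ |v|>T}a(v)^2\,dy\ll T^{-1-2\delta}.
$$
In particular, for almost every $y$ the series $X(x,y)$ converges almost surely and in mean square.
\end{lem}

\begin{proof}
By the area formula for $\exp_x$, the left side equals
$$
\int_{|v|>T,\ \Theta(v)\ne0}a(v)^2\Theta(v)\,dv\ll\int_{|v|>T}|v|^{-n-1-2\delta}\,dv .
$$
For a regular value $y\ne x$ there are finitely many terms with $|v|\le T$. Hence
$\sum_va(v)^2<\infty$ for almost every $y$. The terms of $X(x,y)$ are independent with mean zero,
so the series converges.
\end{proof}

%=====================================================================
\section{Proof of Theorem 1}

Let $s(\tau)=(1-\tau^2/\lambda^2)^\delta$ for $|\tau|\le\lambda$, and $s(\tau)=0$ otherwise. For
$t>0$ its Fourier transform is
$$
\hat s(t)=\int s(\tau)e^{-\mathrm it\tau}d\tau
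=\lambda\sqrt\pi\,\Gamma(\delta+1)\Bigl(\frac2{\lambda t}\Bigr)^{\delta+1/2}J_{\delta+1/2}(\lambda t).
$$
By Hankel's expansion, for $\lambda t\ge1$,
\begin{equation}\label{hankel}
\hat s(t)=2^{\delta+1}\Gamma(\delta+1)\lambda^{-\delta}t^{-1-\delta}
\re\bigl(e^{\mathrm i\lambda t-\mathrm i\pi(\delta+1)/2}w(\lambda t)\bigr),
\end{equation}
where $(d/du)^j(w(u)-1)\ll_ju^{-j-1}$ for $j\ge0$.

Fix an even $\rho\in C_c^\infty(-2,2)$ with $0\le\rho\le1$ and $\rho=1$ on $[-1,1]$. For
$T\ge1/\lambda$ define
\begin{align*}
s_T(\tau)&=\frac1\pi\int_0^\infty\rho(t/T)\hat s(t)\cos(t\tau)\,dt,\\
\mathcal R_1(y)&=\lambda^{-\kappa}\sum_js_T(\lambda_j)\varphi_j(x)\varphi_j(y),\qquad
\mathcal R_2(y)=\lambda^{-\kappa}S_\lambda(x,y)-\mathcal R_1(y).
\end{align*}
Small values of $T$ will control the large values of $S_\lambda$. Large fixed values of $T$ will
give its distribution.

\subsection{The mean square of $\mathcal R_2$}

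\begin{lem}\label{tail}
Uniformly for $x\in M$ and $T\ge1/\lambda$,
\begin{equation}\label{tail1}
\int_M\mathcal R_2^2\,dy\ll T^{-2\delta}(1+T^{-1}).
\end{equation}
If $\mathcal L_{x_0}$ has measure zero and $T\ge1$ is fixed, then
\begin{equation}\label{tail2}
\limsup_{\lambda\to\infty,\ x\to x_0}\int_M\mathcal R_2^2\,dy\ll T^{-1-2\delta},
\end{equation}
with an implied constant independent of $T$.
\end{lem}

\begin{proof}
We claim that for $\tau\ge0$
\begin{equation}\label{mult}
s(\tau)-s_T(\tau)\ll(\lambda T)^{-\delta}(1+T|\tau-\lambda|)^{-n}.
\end{equation}
Except when $\delta=0$ and $\tau=\lambda$, Fourier inversion gives
$$
s(\tau)-s_T(\tau)=\frac1\pi\int_T^\infty(1-\rho(t/T))\hat s(t)\cos(t\tau)\,dt .
$$
By \eqref{hankel} the integrand is a sum of terms $e^{\mathrm i(\pm\lambda\pm\tau)t}$ times
amplitudes whose $j$-th derivatives are $O(\lambda^{-\delta}t^{-1-\delta-j})$. If
$T|\tau-\lambda|\ge1$, then \eqref{mult} follows by $n$ integrations by parts. If
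$T|\tau-\lambda|<1$ and $\delta>0$, we estimate the integral trivially. If $T|\tau-\lambda|<1$
and $\delta=0$, it suffices that $s$ and $s_T$ are bounded. This is so because $s_T$ is the
convolution of $s$ with a function of fixed $L^1$ norm.

Let $Q(u)=\sum_{|\lambda_j-\lambda|\le u}\varphi_j(x)^2$. Parseval's identity and \eqref{mult} give
\begin{equation}\label{pars}
\int_M\mathcal R_2^2\,dy\ll T^{-2\delta}\sum_{m\ge0}2^{-2nm}\lambda^{1-n}Q(2^m/T).
\end{equation}
By Lemma~\ref{weyl} we have $Q(u)\ll(1+u)(\lambda+u)^{n-1}$. Since $1/T\le\lambda$, it follows that
$$
\lambda^{1-n}Q(2^m/T)\ll2^{nm}(1+T^{-1}),
$$
which proves \eqref{tail1}. If $\mathcal L_{x_0}$ has measure zero, the same lemma gives
$\lambda^{1-n}Q(u)\to2nc_nu$ for each fixed $u>0$. Dominated convergence in \eqref{pars} then
proves \eqref{tail2}.
\end{proof}

\subsection{A large value estimate for $S_\lambda(x,y)$}

The following lemma holds on every $M$. It combines finite speed of propagation with an $L^2$
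bound, in the manner of Sogge \cite{So}.

\begin{lem}\label{large}
Uniformly for $x\in M$, $\lambda\ge1$ and $Y\ge1$,
$$
\vol\{y:|S_\lambda(x,y)|>Y\lambda^\kappa\}\ll Y^{-p_0}.
$$
\end{lem}

\begin{proof}
For $0<T\le1$ we have
$$
\int_{d(x,y)>2T}|\lambda^{-\kappa}S_\lambda(x,y)|^2dy\ll T^{-1-2\delta}.
$$
If $T\ge1/\lambda$, this follows from \eqref{tail1}, because $\mathcal R_1(y)=0$ for $d(x,y)>2T$.
If $T<1/\lambda$, then by Lemma~\ref{weyl} the integral over all of $M$ is
$O(\lambda^{n-2\kappa})=O(\lambda^{1+2\delta})$, which suffices. By Chebyshev's inequality the
volume in question is $O(T^n+Y^{-2}T^{-1-2\delta})$. Now take $T=Y^{-2/(n+1+2\delta)}$.
\end{proof}

\subsection{The distribution of $\mathcal R_1$}

In this subsection $T\ge1$ is fixed. We shrink the neighbourhoods $U$ and $B$ so that
Lemma~\ref{wave} holds near their closures.

\begin{lem}\label{vor}
Uniformly for $(x,y)\in U\times B$,
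$$
\mathcal R_1(y)=\sum_{i=1}^k\rho(\ell_i/T)\,a(v_i)
\cos\Bigl(\lambda\ell_i-\beta_i-\frac{\pi(\delta+1)}2\Bigr)+O_{T,U,B}(\lambda^{-1}).
$$
\end{lem}

\begin{proof}
We have
$$
\mathcal R_1(y)=\frac{\lambda^{-\kappa}}\pi\int_0^\infty\rho(t/T)\hat s(t)\cos(tP)(x,y)\,dt .
$$
Let $d_0>0$ be the distance between $U$ and $B$. By finite speed of propagation we may insert a
smooth factor $\chi(t)$ which vanishes near $0$ and equals $1$ for $t\ge d_0/2$. Now substitute
\eqref{hankel} and Lemma~\ref{wave}. Integration by parts in $t$ shows that the smooth part of
the wave kernel is negligible. So are the terms with phase $-\lambda t+\tau(\ell_i-t)$.

After the change of variable $\tau=\lambda\sigma$, the remaining contribution of the $i$-th
branch is the real part of
$$
\frac{2^\delta\Gamma(\delta+1)e^{-\mathrm i\pi(\delta+1)/2}}{\pi\lambda^{(n-3)/2}}
\iint e^{\mathrm i\lambda(t+\sigma(\ell_i-t))}\,
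\frac{\chi(t)\rho(t/T)w(\lambda t)}{t^{1+\delta}}\,B_i(x,y,\lambda\sigma)\,d\sigma\,dt .
$$
The range $|\sigma-1|\ge1/2$ is again negligible. The only critical point is
$(t,\sigma)=(\ell_i,1)$, where the Hessian has determinant $-1$ and signature $0$. By stationary
phase the double integral is
$$
\frac{2\pi}\lambda\,e^{\mathrm i\lambda\ell_i}\rho(\ell_i/T)\,\ell_i^{-1-\delta}B_i(x,y,\lambda)
+O(\lambda^{(n-5)/2}).
$$
Inserting the leading term of $B_i$ proves the lemma.
\end{proof}

Put $X_T(y)=\sum_{v\in V(x_0,y)}\rho(|v|/T)a(v)\cos\theta_v$.

\begin{lem}\label{equi}
Suppose $x_0$ is nonresonant and $h$ is bounded and Lipschitz. As $\lambda\to\infty$, $x\to x_0$,
$$
\int_Mh(\mathcal R_1(y))\,dy\longrightarrow\int_M\E\,h(X_T(y))\,dy .
$$
\end{lem}

\begin{proof}
The neighbourhoods $B$ cover almost all of $M$. Hence finitely many of them cover all but a set
of arbitrarily small measure. Since $h$ is bounded, it is enough to prove the assertion with $M$
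replaced by a measurable subset $E$ of one $B$.

For $y\in\overline B$ and $\theta\in(\R/2\pi\Z)^k$ define
$$
F(y,\theta)=h\Bigl(\sum_{i=1}^k\rho\bigl(\ell_i(x_0,y)/T\bigr)a(v_i(x_0,y))
\cos\bigl(\theta_i-\beta_i-\tfrac{\pi(\delta+1)}2\bigr)\Bigr).
$$
By Lemma~\ref{vor} and the continuity of the amplitudes in $x$, uniformly on $B$,
$$
h(\mathcal R_1(y))=F\bigl(y,\lambda\ell_1(x,y),\dots,\lambda\ell_k(x,y)\bigr)+o(1).
$$
The function $F$ is continuous, so its Fej\'er means in $\theta$ converge to it uniformly. Their
constant term is $\E\,h(X_T(y))$. It therefore suffices to prove that
\begin{equation}\label{RL}
\int_B\psi(y)\exp\Bigl(\mathrm i\lambda\sum_{i=1}^kc_i\ell_i(x,y)\Bigr)dy\longrightarrow0
\end{equation}
for every $\psi\in L^1(B)$ and every nonzero $c\in\Z^k$.

By \eqref{grad} and nonresonance, the open set
$$
\Omega=\Bigl\{y\in B:\sum_ic_i\nabla_y\ell_i(x_0,y)\ne0\Bigr\}
$$
has full measure in $B$. By density we may assume $\psi\in C_c^\infty(\Omega)$. For $x$ near
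$x_0$, the gradient of the phase is then bounded away from zero on the support of $\psi$. One
integration by parts bounds the integral in \eqref{RL} by $O(1/\lambda)$.
\end{proof}

\subsection{Proof of Theorem 1}

It suffices to prove \eqref{law} for bounded Lipschitz $h$. By Lemma~\ref{loops}(a) we may use
\eqref{tail2}. With Cauchy's inequality it gives
$$
\limsup_{\lambda\to\infty,\ x\to x_0}
\int_M\bigl|h(\lambda^{-\kappa}S_\lambda(x,y))-h(\mathcal R_1(y))\bigr|\,dy\ll_hT^{-1/2}.
$$
In the same way, Lemma~\ref{area} gives
$$
\int_M\E\bigl|h(X(x_0,y))-h(X_T(y))\bigr|\,dy\ll_hT^{-1/2}.
$$
We apply Lemma~\ref{equi} and then let $T\to\infty$. This proves \eqref{law}.

For $p<p_0$, the functions $|\lambda^{-\kappa}S_\lambda(x,\cdot)|^p$ are uniformly integrable by
Lemma~\ref{large}. Hence \eqref{law} implies \eqref{mom} and the finiteness of $C_p(x_0)$. We
have $C_p(x_0)>0$ because $X(x_0,y)$ has positive variance for almost every $y$.

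Now suppose every point is nonresonant, and let $\varepsilon>0$. By \eqref{mom} with $p=1$, each
$x_0$ has a neighbourhood on which
$$
\Bigl|\lambda^{-\kappa}\int_M|S_\lambda(x,y)|\,dy-C_1(x_0)\Bigr|\le\varepsilon
$$
for all large $\lambda$. Letting $\lambda\to\infty$, we find $|C_1(x)-C_1(x_0)|\le\varepsilon$
there. Thus $C_1$ is continuous, and by compactness the convergence to $C_1(x)$ is uniform on
$M$. This gives \eqref{leb}. \qed

\subsection{The example in Remark 2}\label{sphere}

Let $M$ be the unit sphere $S^n$ with $n\ge4$, and let $\delta=1$. If $d(x,y)=r\in(0,\pi)$, the
geodesics from $x$ to $y$ have lengths $\ell=|r+2\pi m|$, $m\in\Z$. They satisfy
$\ell^{n-1}\Theta=\sin^{n-1}r$ and $\nu=(n-1)\lfloor\ell/\pi\rfloor$. Put
$\mu=\lambda-(n-1)/2$. The main term in Lemma~\ref{vor} is then a nonzero constant times
$$
(\sin r)^{-(n-1)/2}\re\Bigl(e^{\mathrm i\lambda r-\mathrm i(n-1)\pi/4}
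\sum_{m\in\Z}\rho\Bigl(\frac{r+2\pi m}T\Bigr)\frac{e^{2\pi\mathrm im\mu}}{(r+2\pi m)^2}\Bigr).
$$
By \eqref{tail1} we have $\int_M\mathcal R_2^2\,dy\ll T^{-2}$ for $T\ge1$. By Lemma~\ref{large},
small neighbourhoods of $r=0$ and $r=\pi$ contribute little to the $L^1$ norm. Let
$\lambda\to\infty$ with $\mu$ fixed modulo $1$, and then let $T\to\infty$. We obtain
$$
\lambda^{-\kappa}L_\lambda\longrightarrow
c\int_0^\pi(\sin r)^{(n-1)/2}\Bigl|\sum_{m\in\Z}\frac{e^{2\pi\mathrm im\mu}}{(r+2\pi m)^2}\Bigr|\,dr,
$$
where $c>0$ depends only on $n$. The right side is strictly larger for $\mu\equiv0$ than for
$\mu\equiv1/2$.

%=====================================================================
\section{Proofs of Theorem 2 and Theorem 3}

\subsection{Independence of radial vector fields}

\begin{lem}\label{radial}
Let $N$ be a complete, simply connected, real analytic Riemannian manifold without conjugate
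points, of dimension at least two. Let $D\subset N$ be countable. Then for almost every $y\in N$
the vectors $\nabla_yd(z,y)$, $z\in D$, are linearly independent over $\mathbb Q$.
\end{lem}

\begin{proof}
Take distinct $z_1,\dots,z_k\in D$ and nonzero integers $c_1,\dots,c_k$. Each $\exp_z$ is an
analytic diffeomorphism. So the vector field $\sum_ic_i\nabla_yd(z_i,y)$ is analytic on the
connected set $N\setminus\{z_1,\dots,z_k\}$. As $y\to z_1$, its first term has no limit, while
the other terms converge. Hence the field is not identically zero, and its zero set has measure
zero. There are only countably many choices of the $z_i$ and $c_i$.
\end{proof}

\subsection{Proof of Theorem 2 and Corollary 1}

For (a), let $N$ be the universal cover of $M$, let $D$ be the fibre over $x$, and let $\tilde y$
be a lift of $y$. The geodesics from $x$ to $y$ lift to the geodesics from the points $z\in D$
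to $\tilde y$, one for each $z$. Their final velocities are $\nabla_{\tilde y}d(z,\tilde y)$, so
Lemma~\ref{radial} applies.

For (b), let $r\ge2$ be the rank and let $K$ be the isotropy group of $x$. We use the following
standard facts \cite[Chapters V and VII]{He}. The maximal flats through $x$ are embedded flat
$r$-dimensional tori, and $K$ permutes them transitively. Every geodesic through $x$ lies in one
of them. Fix such a flat $A=\exp_x\mathfrak a\cong\mathfrak a/\Lambda$, and let $K_0\subset K$ be
the subgroup fixing $\mathfrak a$ pointwise. Then $\dim K/K_0=n-r$, and the smooth map
\begin{equation}\label{polar}
(K/K_0)\times\mathfrak a\longrightarrow M,\qquad(kK_0,H)\longmapsto k\exp_xH
\end{equation}
is onto.

By Kronecker's theorem, for almost every $H\in\mathfrak a$ the points $\exp_x(mH)$, $m\ge0$, are
dense in $A$. Take such an $H$, put $y=\exp_xH$, and let $v\in V(x,y)$. The geodesic symmetry at
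$\exp_x(mv)$ carries $\exp_x((m-1)v)$ to $\exp_x((m+1)v)$. The same holds with $H$ in place of
$v$. By induction, $\exp_x(mv)=\exp_x(mH)$ for all $m\ge0$. A maximal flat containing the
geodesic $\exp_x(\R v)$ must therefore contain $A$, and so it equals $A$. Thus
$v\in\mathfrak a$, and
\begin{equation}\label{fibre}
V(x,y)=H+\Lambda .
\end{equation}

Under the identification $T_yA=\mathfrak a$, the final velocities are $(H+\gamma)/|H+\gamma|$,
$\gamma\in\Lambda$. By Lemma~\ref{radial} with $N=\mathfrak a$ and $D=\Lambda$, they are
independent over $\mathbb Q$ for almost every $H$. This property of $y$ is invariant under $K$.
The map \eqref{polar} is between manifolds of equal dimension, so it takes null sets to null
sets. Hence $x$ is nonresonant, and Theorem~\ref{T2} is proved.

For Corollary~\ref{C1}, we have $\Theta(v)=(\sinh|v|/|v|)^{n-1}$ in the hyperbolic case. On a Lie
group,
$$
\Theta(H)=\prod_{\alpha>0}\Bigl(\frac{2\sin(\alpha(H)/2)}{\alpha(H)}\Bigr)^2,
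\qquad\alpha(\Lambda)\subset2\pi\Z .
$$
The second formula now follows from \eqref{fibre} and Weyl's integration formula. The signs of
the coefficients of $\cos\theta_\gamma$ do not affect the distribution of the sum. \qed

\subsection{A transversality lemma}

Theorem~\ref{T3} concerns all points $x$ at once. We shall therefore impose a linear relation at
two endpoints $y_1,y_2$ simultaneously. Generically this leaves an $n$-dimensional set of
solutions even when $x$ is free. Such a set cannot cover a subset of positive measure in
$M\times M$.

Let $\mathcal G$ be the space of smooth metrics on $M$. Fix $k\ge2$ and nonzero integers
$c_1,\dots,c_k$. Let $Z$ be the manifold of configurations
$$
z=\bigl(x,(v_{ji})_{j=1,2;\ 1\le i\le k}\bigr),\qquad x\in M,\quad v_{ji}\in T_xM\setminus\{0\}.
$$
It has dimension $n+2kn$. For $g\in\mathcal G$ define
$$
F_g:Z\longrightarrow(TM)^{2k},\qquad F_g(z)=(\omega^g(v_{ji})).
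$$
Let $\Sigma\subset(TM)^{2k}$ consist of the families $(w_{ji})$ such that, for $j=1$ and for
$j=2$, the vectors $w_{j1},\dots,w_{jk}$ have a common base point $y_j$ and satisfy
$\sum_ic_iw_{ji}=0$. This is a closed submanifold of codimension $2kn$.

Write $\gamma_{ji}$ for the geodesic segment $\exp_x^g(sv_{ji})$, $0\le s\le1$. We call $(g,z)$
\emph{admissible} if

\smallskip
(i) every $v_{ji}$ is a regular point of $\exp_x^g$;

(ii) the tangent lines $\R\gamma_{ji}'(s)$ are distinct for distinct triples $(j,i,s)$.
\smallskip

\noindent Condition (ii) says that the disjoint union of the $2k$ segments lifts to an embedding
in the projectivized tangent bundle. Hence the admissible pairs form an open subset of
$\mathcal G\times Z$.

\begin{lem}\label{trans}
For a residual set of $g\in\mathcal G$, the map $F_g$ is transverse to $\Sigma$ at every $z$ for
which $(g,z)$ is admissible.
\end{lem}

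\begin{proof}
Let $(g,z)$ be admissible. We first find $\phi_1,\dots,\phi_m\in C^\infty(M)$ such that
\begin{equation}\label{family}
(\epsilon,z')\longmapsto F_{g_\epsilon}(z'),\qquad
g_\epsilon=e^{2(\epsilon_1\phi_1+\dots+\epsilon_m\phi_m)}g,
\end{equation}
is transverse to $\Sigma$ at $(0,z)$. We may assume that $F_g(z)\in\Sigma$.

By (i), we may use the endpoints $y_{ji}=\exp_x^{g_\epsilon}v_{ji}$ as local coordinates in place
of the $v_{ji}$. The lengths $\ell^\epsilon_{ji}(x,y_{ji})$ are then smooth functions of all the
variables. The equations $y_{ji}=y_{j1}$, $i\ge2$, have full rank in these coordinates and do not
involve $\epsilon$. By \eqref{grad}, it remains to show that conformal variations, with $x$ and
the endpoints fixed, can move
\begin{equation}\label{pair}
\Bigl(\sum_ic_i\,d_y\ell_{ji}(x,y_j)\Bigr)_{j=1,2}\in T^*_{y_1}M\oplus T^*_{y_2}M
\end{equation}
in every direction.

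Fix $(j,i)$, and parametrize $\gamma=\gamma_{ji}$ by arc length. By (ii), the segments have only
finitely many intersections and self-intersections. Also, only finitely many points of $\gamma$
are conjugate to $x$ along $\gamma$. So there is a small open set $O$ which meets the union of
the segments in a single interior arc of $\gamma$, traversed once and free of conjugate points.

Let $\phi\in C_c^\infty(O)$ vanish on this arc, and consider the metrics $e^{2\epsilon\phi}g$.
The other length functions do not change near the given endpoints. For $\ell_{ji}$, the first
variation formula gives
$$
\partial_\epsilon\ell^\epsilon_{ji}(x,y)\big|_{\epsilon=0}=\int_{\gamma_y}\phi\,ds,
$$
where $\gamma_y$ is the nearby geodesic from $x$ to $y$. Differentiate this at $y=y_j$ in a
direction $\eta$. Since $\phi=0$ on $\gamma$, we get
\begin{equation}\label{var}
\partial_\epsilon\,d_y\ell^\epsilon_{ji}(\eta)\big|_{\epsilon=0}=\int_\gamma d\phi(Y_\eta(s))\,ds,
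\end{equation}
where $Y_\eta$ is the Jacobi field equal to $0$ at the start of $\gamma$ and to $\eta$ at its end.

On the chosen arc, $\eta\mapsto Y_\eta(s)$ is an isomorphism which takes $\omega(v_{ji})$ to a
multiple of $\gamma'(s)$. Let $\zeta\in T^*_{y_j}M$ annihilate $\omega(v_{ji})$. The equation
$\xi_s(Y_\eta(s))=\zeta(\eta)$ defines a smooth covector field $\xi_s$ along the arc, and
$\xi_s(\gamma'(s))=0$. We can therefore choose $\phi$ as above with $d\phi=\chi(s)\xi_s$ on the
arc, where $\chi$ is a bump function of integral $1$. The right side of \eqref{var} is then
$\zeta(\eta)$.

Thus the $j$-th component of \eqref{pair} can be moved by any covector annihilating one of the
$\omega(v_{ji})$, while the other component stays fixed. By (ii), the vectors $\omega(v_{j1})$ and
$\omega(v_{j2})$ are not parallel, so their annihilators span $T^*_{y_j}M$. Finitely many such
$\phi$ give the required family \eqref{family}.

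Transversality is an open condition. Hence $(g,z)$ has a neighbourhood $\mathcal U\times Z_0$ of
admissible pairs, with $\mathcal U$ open and $Z_0$ compact, on which the same
$\phi_1,\dots,\phi_m$ work. By the parametric transversality theorem \cite[Chapter 3]{Hi}, the
metrics in $\mathcal U$ for which $F_g$ is transverse to $\Sigma$ on $Z_0$ are dense in
$\mathcal U$. They also form an open set, so their complement in $\mathcal U$ is nowhere dense in
$\mathcal G$. Since $\mathcal G\times Z$ is second countable, countably many sets
$\mathcal U\times Z_0$ cover all admissible pairs. Removing the corresponding nowhere dense sets
proves the lemma.
\end{proof}

\subsection{Proof of Theorem 3}

Let $g$ satisfy Lemma~\ref{loops}(b), and also Lemma~\ref{trans} for every choice of $k$ and
$c_1,\dots,c_k$. These metrics form a residual set. Fix any $x\in M$.

Let $N_x\subset M$ consist of the following points:

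\smallskip
(1) $x$ and the critical values of $\exp_x$;

(2) the points of $\exp_x(\R\mathcal L_x)$;

(3) the self-intersection points of non-closed complete geodesics through $x$.
\smallskip

\noindent The sets (1) and (2) are null, by Sard's theorem and by the choice of $g$. A non-closed
geodesic never has the same tangent line at two different times. Hence its self-intersections
occur at a countable set of times. Fubini's theorem in polar coordinates on $T_xM$ shows that (3)
is the image of a null set under $\exp_x$. So $N_x$ is null.

If $y_1\notin N_x$, only countably many complete geodesics pass through both $x$ and $y_1$. Their
union is null, since $n\ge2$. Thus almost every pair $(y_1,y_2)$ has the following property:
\begin{equation}\label{good}
y_1,y_2\notin N_x,\quad\text{and no complete geodesic contains $x$, $y_1$ and $y_2$.}
\end{equation}

Suppose \eqref{good} holds, and for $j=1,2$ let $v_{j1},\dots,v_{jk}\in V(x,y_j)$ be distinct. We
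claim that this configuration is admissible. Condition (i) follows from (1). Suppose (ii) fails.
Then two of the segments, possibly equal, share a tangent line. They lie on one complete geodesic
$\sigma$ with $\sigma(0)=x$, so by \eqref{good} they have the same endpoint $y_j$. By (2) we have
$\sigma(t)\ne x$ for $t\ne0$. In particular $\sigma$ is not closed, so the two segments are
different. Both start at $t=0$, and hence they end at different values of $t$. Then $y_j$ is a
self-intersection point of $\sigma$, contrary to (3). This proves the claim.

Now suppose that $x$ is not nonresonant. Then there are $k$ and nonzero integers $c_1,\dots,c_k$
such that the set
$$
E=\Bigl\{y\ne x:\ \sum_{i=1}^kc_i\,\omega(v_i)=0\ \text{ for some distinct }
v_1,\dots,v_k\in V(x,y)\Bigr\}
$$
has positive measure. Here $k\ge2$, since the $\omega(v_i)$ are unit vectors. By the claim, almost
every $(y_1,y_2)\in E\times E$ is the pair of endpoints of an admissible configuration in
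$F_g^{-1}(\Sigma)$. By Lemma~\ref{trans} these configurations form a manifold of dimension
$$
(n+2kn)-2kn=n .
$$
Its image under the smooth endpoint map has measure zero in the $2n$-dimensional manifold
$M\times M$. This contradicts $\vol E>0$. Hence every $x$ is nonresonant, and Theorem~\ref{T3}
follows from Theorem~\ref{T1}. \qed

\begin{thebibliography}{99}

\bibitem{B} P. M. Bleher, On the distribution of the number of lattice points inside a family of
convex ovals, Duke Math. J. {\bf 67} (1992), 461--481.

\bibitem{DG} J. J. Duistermaat and V. W. Guillemin, The spectrum of positive elliptic operators
and periodic bicharacteristics, Invent. Math. {\bf 29} (1975), 39--79.

\bibitem{F} L. Fej\'er, Lebesguesche Konstanten und divergente Fourierreihen, J. Reine Angew.
Math. {\bf 138} (1910), 22--53.

\bibitem{G} T. H. Gronwall, \"Uber die Laplacesche Reihe, Math. Ann. {\bf 74} (1913), 213--270.

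\bibitem{HB} D. R. Heath-Brown, The distribution and moments of the error term in the Dirichlet
divisor problem, Acta Arith. {\bf 60} (1992), 389--415.

\bibitem{He} S. Helgason, Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press,
New York, 1978.

\bibitem{Hi} M. W. Hirsch, Differential Topology, Springer, New York, 1976.

\bibitem{H} L. H\"ormander, The spectral function of an elliptic operator, Acta Math. {\bf 121}
(1968), 193--218.

\bibitem{K} A. Kushpel, Lebesgue constants on compact manifolds, arXiv:1505.00190.

\bibitem{LPS} H. Lapointe, I. Polterovich and Yu. Safarov, Average growth of the spectral function
on a Riemannian manifold, Comm. Partial Differential Equations {\bf 34} (2009), 581--615.

\bibitem{Li} E. R. Liflyand, Lebesgue constants of multiple Fourier series, Online J. Anal. Comb.
{\bf 1} (2006).

\bibitem{Sa} Yu. G. Safarov, Asymptotics of a spectral function of a positive elliptic operator
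without a nontrapping condition, Funct. Anal. Appl. {\bf 22} (1988), 213--223.

\bibitem{So} C. D. Sogge, On the convergence of Riesz means on compact manifolds, Ann. of Math.
{\bf 126} (1987), 439--447.

\bibitem{SZ} C. D. Sogge and S. Zelditch, Riemannian manifolds with maximal eigenfunction growth,
Duke Math. J. {\bf 114} (2002), 387--437.

\end{thebibliography}

\end{document}
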